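# A short proof of modular Koszul duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the modular Koszul duality theorem of Riche, Soergel and Williamson, and halve their bound on the characteristic. The main step is to make the Ext-algebra $E$ of the Bott–Samelson sheaves act strictly on a complex of sheaves. We build this complex from a bimodule resolution of $E$ by successive cones. The resolution is short, and one automorphism of the field $\mathbb C$ kills all obstructions in that range.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a complex semisimple group with Borel subgroup $B$, root system $R$ and Weyl group $W$. Let $h$ be the largest Coxeter number of a simple factor. Put $X=G/B$ and $N=\dim X=|R|/2$. For $x\in W$, let $|x|$ be its length and $i_x:X_x\to X$ the inclusion of its Bruhat cell.

Let $\mathbb F$ be a field of characteristic $\ell>h$. We compare two categories.

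* $\mathcal D=D^b_{(B)}(X,\mathbb F)$ is the Bruhat-constructible derived category in the classical topology. It contains the objects $\nabla_x=i_{x*}\mathbb F[|x|]$ and the parity sheaves $\mathcal E_x$. All direct images are derived.
* $\mathcal O$ is Soergel's modular category $\mathcal O$ [So]. It is the regular subquotient, around the Steinberg weight, of the category of representations of the split simply connected $\mathbb F$-group with root system $R^\vee$. It has standard objects $M_x$ with projective covers $P_x$.

For a finite-dimensional graded algebra $E$, write $\operatorname{mod}E$ and $\operatorname{gmod}E$ for its categories of finite-dimensional ungraded and graded right modules. Let $\operatorname{dg}E$ be the full subcategory of the derived category of right dg-modules over $(E,d=0)$ whose objects have finite-dimensional cohomology. Forgetting the grading and taking total complexes give functors
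$$
D^b(\operatorname{mod}E)\xleftarrow{\ v\ }D^b(\operatorname{gmod}E)\xrightarrow{\ \bar v\ }\operatorname{dg}E .
$$

**Theorem.** *Assume $\ell>\max(h,N)$. There are a finite-dimensional graded $\mathbb F$-algebra $E$ of finite global dimension, an equivalence of abelian categories $\Psi:\mathcal O\to\operatorname{mod}E$, and an equivalence of triangulated categories $\Phi:\mathcal D\to\operatorname{dg}E$. For each $x\in W$ there are graded modules $\widetilde M_x$ and $\widetilde P_x$ with*
$$
v\widetilde M_x\cong\Psi M_x,\qquad \bar v\widetilde M_x\cong\Phi\nabla_x,\qquad
v\widetilde P_x\cong\Psi P_x,\qquad \bar v\widetilde P_x\cong\Phi\mathcal E_x .
$$

The main theorem of Riche–Soergel–Williamson [RSW, Theorem 1.2.1] assumes $\ell>2N+1$. Since $h\le 2N$, it is contained in this statement. Section 8 proves their further compatibility with translation functors.

### 1.2. Earlier proofs, and what is new

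Koszul duality in characteristic zero is due to Beilinson, Ginzburg and Soergel [BGS]. In the modular case, Soergel [So] constructed $E$ and $\Psi$. The problem is to construct $\Phi$, which is a formality statement. We know of two proofs.

* The proof in [RSW] develops projective perverse sheaves with $\ell$-adic integer coefficients over a finite ground field. It bounds their Frobenius weights using intersections of opposite Bruhat cells, and constructs resolutions that split into generalized Frobenius eigenspaces. It then reduces modulo $\ell$ and transfers the result to $\mathbb C$.
* Achar and Riche [AR1, AR2] prove formality for all good primes, which is the best range known to us. They relate parity sheaves to tilting sheaves for the Langlands dual group, build a mixed modular derived category, and prove its self-duality.

Related results include Weidner's variant of the first method, for spaces whose intersection complexes are parity [We], and the motivic model of graded category $\mathcal O$ of Eberhardt and Kelly [EK].

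What is new here is the proof. It starts from the same theorems of Soergel as [RSW], and replaces Sections 2–5 of that paper by an induction in a triangulated category and one application of it. It needs no perverse sheaves, $\ell$-adic coefficients, finite ground fields, weight estimates or mixed categories. It does not reach the range of [AR2], and it does not treat integral coefficients.

The ingredients have the following ancestry. That a lift of a grading automorphism should force formality goes back to [DGMS]. With torsion coefficients this gives formality only up to a finite order, as shown by Cirici–Horel [CH] and Drummond-Cole–Horel [DH]. Our point is that a finite order suffices, because $E$ has projective dimension at most $2N$ as a bimodule. Lemma 2 is an equivariant version of the arguments of Bousfield and Franke for realizing modules of small projective dimension (see [Pa]). Making a derived action strict in order to obtain a derived equivalence is the viewpoint of Keller [Ke].

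## 2. Results we quote

Write $\operatorname{Hom}^n(K,J)=\operatorname{Hom}(K,J[n])$ and $\operatorname{Hom}^\bullet=\bigoplus_n\operatorname{Hom}^n$. Tensor products are over $\mathbb F$.

**Bott–Samelson varieties.** For each $x$, fix a reduced expression $x=s_1\cdots s_n$ and let $p_x:Z_x\to X$ be its Bott–Samelson map. This map is proper and $B$-equivariant, has image $\overline{X_x}$, and is an isomorphism over $X_x$. It is defined over $\mathbb Q$. Over $\mathbb Q$, the variety $Z_x$ is a tower of projectivized rank two vector bundles. Put
$$
Z=\bigsqcup_x Z_x,\qquad \mathcal B_x=p_{x*}\mathbb F,\qquad \mathcal B=\bigoplus_x\mathcal B_x,\qquad E=\operatorname{End}^\bullet(\mathcal B).
$$
Let $e_x\in E$ be the projection to $\mathcal B_x$. The parity sheaf $\mathcal E_x$ is the unique indecomposable summand of $\mathcal B_x[|x|]$ that is nonzero on $X_x$.

We will use the following generation property.

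**(G)** If $Y$ is a closed union of cells, the $\mathcal B_y$ with $X_y\subset Y$ generate the triangulated category of objects of $\mathcal D$ supported on $Y$.

This follows by induction: the objects $i_{y!}\mathbb F$ generate that category, and the cone of $i_{y!}\mathbb F\to\mathcal B_y$ is supported on smaller cells.

**Soergel's theorems.** We use the following results of [So], from §2 (notably Theorems 2.6.1 and 2.6.2) and Theorem 4.2.1. Let $C=H^\bullet(X,\mathbb F)$ be the coinvariant algebra, and let $\Theta_s$ be the wall-crossing functors on $\mathcal O$.

**(S1)** The category $\mathcal O$ is a highest weight category. Its simple objects $L_x$, $x\in W$, have endomorphism ring $\mathbb F$. The kernel of $P_x\to M_x$ is filtered by objects $M_y$ with $y<x$. The kernel of $M_x\to L_x$ is filtered by objects $L_y$ with $y>x$.

**(S2)** The object $Q_x=\Theta_{s_n}\cdots\Theta_{s_1}M_e$ is a direct sum of one copy of $P_x$ and of copies of $P_y$ with $y<x$.

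**(S3)** There is a functor $\mathbb V$ from $\mathcal O$ to $C$-modules, fully faithful on projectives, with $\mathbb VQ_x\cong H^\bullet(Z_x)$. Hypercohomology gives an isomorphism $E\cong\operatorname{End}_C(H^\bullet(Z))$.

Thus $E$ is finite-dimensional, lies in even degrees, and acts faithfully on $H^\bullet(Z)$. The object $Q=\bigoplus Q_x$ is a projective generator with endomorphism ring $E$. This gives the first equivalence:
$$
\Psi=\operatorname{Hom}(Q,-):\mathcal O\xrightarrow{\ \sim\ }\operatorname{mod}E,\qquad \Psi Q_x=e_xE .
$$

**The comparison theorem** [BBD, §6.1.2]. On a complex variety, pullback from the étale topology to the classical topology is exact. On bounded constructible complexes it is fully faithful and commutes with the usual sheaf operations.

This is stated for finite coefficients. We apply it only to complexes obtained from $\mathbb F_\ell$ by extension of scalars. In either topology, extension of scalars commutes with $\operatorname{Hom}^\bullet$ between constructible complexes, so $\mathbb F$ need not be finite.

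**Graded modules** [GG]. Over a finite-dimensional graded algebra, forgetting the grading preserves projective covers. It therefore preserves minimal projective resolutions and projective dimension, written $\operatorname{pd}$.

## 3. The bimodule $E$ has a short resolution

The following bound is standard for highest weight categories.

**Lemma 1.** *The global dimension of $E$, and the projective dimension of $E$ as an $E$-bimodule, are at most $2N$.*

*Proof.* By (S1) and increasing induction on $|x|$, we have $\operatorname{pd}M_x\le|x|$. Decreasing induction then gives $\operatorname{pd}L_x\le 2N-|x|$, because
$$
\operatorname{pd}L_x\le\max\bigl(|x|,\ 1+\max_{y>x}\operatorname{pd}L_y\bigr).
$$
This proves the first bound.

The simple $E$-modules are absolutely simple, so every simple bimodule has the form $\operatorname{Hom}_{\mathbb F}(L,L')$ with $L,L'$ simple. By [CE, IX.4.4],
$$
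\operatorname{Ext}^n_{E^{\mathrm{op}}\otimes E}\bigl(E,\operatorname{Hom}_{\mathbb F}(L,L')\bigr)\cong\operatorname{Ext}^n_E(L,L').
$$
This vanishes for $n>2N$, which proves the second bound. ∎

## 4. A realization lemma

Let $\mathcal T$ be an $\mathbb F$-linear triangulated category in which idempotents split. Let $\sigma$ be an $\mathbb F$-linear triangulated autoequivalence of $\mathcal T$, and let $q\in\mathbb F^\times$ have finite order $r$.

A *$\sigma$-object* is an object $K$ with an isomorphism $\alpha_K:\sigma K\to K$. Shifts and finite sums of $\sigma$-objects are $\sigma$-objects. For two $\sigma$-objects $K,J$, the formula
$$
\phi(f)=\alpha_{J[n]}\circ\sigma(f)\circ\alpha_K^{-1}
$$
defines a linear automorphism of $\operatorname{Hom}^n(K,J)$, and $\phi(fg)=\phi(f)\phi(g)$. Call $\operatorname{Hom}^\bullet(K,J)$ *pure* if it is finite-dimensional, vanishes in odd degrees, and $\phi$ is the scalar $q^i$ in degree $2i$.

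Suppose $U,K,J$ are $\sigma$-objects with $\operatorname{Hom}^\bullet(U,K)$ and $\operatorname{Hom}^\bullet(U,J)$ pure. Let $f\in\operatorname{Hom}^n(K,J)$ and $m\in\operatorname{Hom}^\bullet(U,K)$. Parity and the identity $\phi(f)\phi(m)=\phi(fm)$ give
$$
fm=0\quad(n\text{ odd}),\qquad \phi(f)\,m=q^{n/2}fm\quad(n\text{ even}).\tag{1}
$$
In particular, if each $f$ is determined by the map $m\mapsto fm$, then $\operatorname{Hom}^\bullet(K,J)$ is pure.

Now fix a $\sigma$-object $U$ such that $\Lambda=\operatorname{End}^\bullet(U)$ is pure. Let $\langle U\rangle$ be the thick subcategory generated by $U$. The functor $\Gamma=\operatorname{Hom}^\bullet(U,-)$ takes values in graded right $\Lambda$-modules. Call a $\sigma$-object $J$ *pure* if $\Gamma J$ is pure. Below, $\operatorname{Hom}_\Lambda$ means homomorphisms of degree zero.

**Lemma 2.** *Let $M$ be a finite-dimensional graded right $\Lambda$-module, concentrated in even degrees, with $\operatorname{pd}M\le 2r$. Then $M\cong\Gamma K$ for a pure object $K\in\langle U\rangle$. One can choose $K$ so that, for every pure $J$, every element of $\operatorname{Hom}_\Lambda(M,\Gamma J)$ is induced by a morphism $K\to J$.*

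*Proof.* For a $\sigma$-object $K\in\langle U\rangle$ and a pure $J$, the space $\operatorname{Hom}^n(K,J)$ is finite-dimensional. Let $[K,J]^n$ be its generalized eigenspace for the eigenvalue $1$ of $\phi$. Taking this eigenspace is an exact operation.

We use induction on $d$, for $0\le d\le 2r$. The claim is that if $\operatorname{pd}M\le d$, there is a pure $K\in\langle U\rangle$ with $\Gamma K\cong M$ such that, for all pure $J$:

* **(a)** $[K,J]^n=0$ for $d-2r<n<0$;
* **(b)** the map $[K,J]^0\to\operatorname{Hom}_\Lambda(M,\Gamma J)$ is surjective, and is bijective if $d<2r$.

*The case $d=0$.* Here $M$ is a summand of $\Gamma F$, where $F$ is a finite sum of objects $U[2i]$. Multiplying $\alpha_{U[2i]}$ by $q^{-i}$ makes each $U[2i]$ pure, so we may take $F$ pure.

By Yoneda's lemma, $\Gamma$ is bijective on morphisms out of $F$ or any of its summands. Thus $M$ is cut out by an idempotent of $\operatorname{End}^0(F)$, and this idempotent is $\phi$-fixed by (1). Its image $K$ is therefore a pure $\sigma$-object with $\Gamma K\cong M$.

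By (1) again, $\operatorname{Hom}^\bullet(K,J)$ is pure. Hence $[K,J]^n=0$ unless $2r$ divides $n$, and $[K,J]^0=\operatorname{Hom}^0(K,J)=\operatorname{Hom}_\Lambda(M,\Gamma J)$.

*The case $d>0$.* Choose an exact sequence
$$
0\to M'\to M''\to M\to0
$$
of finite-dimensional modules in even degrees, with $M''$ projective. The cases $d-1$ and $0$ provide objects $K'$ and $K''$ realizing $M'$ and $M''$.

Since $d-1<2r$, the inclusion $M'\to M''$ is induced by a unique $f\in[K',K'']^0$. By (1), $\phi(f)$ induces the same inclusion, so $\phi(f)=f$. Complete $f$ to a distinguished triangle
$$
K'\xrightarrow{\ f\ }K''\to K\to K'[1].
$$
By axiom TR3, $(\alpha_{K'},\alpha_{K''})$ extends to an isomorphism of triangles. This makes $K$ a $\sigma$-object in such a way that all three arrows are $\phi$-fixed. Since $\Gamma f$ is injective, $\Gamma K$ is the quotient $M''/M'\cong M$ of $\Gamma K''$. In particular $K$ is pure.

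For pure $J$ we obtain exact sequences
$$
[K',J]^{n-1}\to[K,J]^n\to[K'',J]^n\to[K',J]^n .
$$
The first term vanishes for $d-2r<n\le0$, and the third vanishes for $-2r<n<0$. This proves (a). For $n=0$ the last arrow is the restriction map
$$
\operatorname{Hom}_\Lambda(M'',\Gamma J)\to\operatorname{Hom}_\Lambda(M',\Gamma J),
$$
whose kernel is $\operatorname{Hom}_\Lambda(M,\Gamma J)$. This proves (b). ∎

## 5. Making $E$ act strictly

From now on $\ell>\max(h,N)$.

An *$E$-complex* is a sheaf of left dg-modules over $(E,d=0)$. In other words, it is a complex $K$ of sheaves of $\mathbb F$-vector spaces with a unital associative action of $E$, in which $a\in E^n$ acts by a chain map $a_K:K\to K[n]$. No signs occur, since $E$ lies in even degrees.

**Proposition 3.** *There are an $E$-complex $\mathcal K$ on $X$ and an isomorphism $\iota:\mathcal B\to\mathcal K$ in the derived category of sheaves such that $a_{\mathcal K}\,\iota=\iota\,a$ for all $a\in E$.*

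*Proof.* By the comparison theorem, the étale version of $\mathcal B$ has the same Ext-algebra $E$. Pullback to the classical topology takes $E$-complexes to $E$-complexes. So it suffices to work with étale sheaves on the complex variety $X$.

*Step 1: $E$ is pure.* Choose a field automorphism $\gamma$ of $\mathbb C$ extending a generator of $\operatorname{Gal}(\mathbb Q(\mu_\ell)/\mathbb Q)\cong\mathbb F_\ell^\times$. Since $Z\to X$ is defined over $\mathbb Q$, the automorphism $\gamma$ acts compatibly on the schemes $Z$ and $X$. So $\gamma^*$ is an $\mathbb F$-linear autoequivalence of étale sheaves on $X$, and $\mathbb F_X$ and $\mathcal B$ are $\gamma^*$-objects by transport of structure. The resulting operator $\phi$ on
$$
\operatorname{Hom}^\bullet(\mathbb F_X,\mathcal B)=H^\bullet(Z,\mathbb F)
$$
is pullback by $\gamma$.

By the projective bundle formula, $H^\bullet(Z_x,\mathbb F_\ell)$ is generated in degree $2$, and $H^2(Z_x,\mu_\ell)$ is spanned by Chern classes of line bundles defined over $\mathbb Q$. These classes are fixed by $\gamma$. Hence $\phi$ acts on $H^2(Z,\mathbb F)$ by a scalar $q$, inverse to the scalar by which it acts on $\mu_\ell$. It follows that $\phi$ acts on $H^{2i}(Z,\mathbb F)$ by $q^i$. The order of $q$ is $r=\ell-1\ge N$.

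So $\operatorname{Hom}^\bullet(\mathbb F_X,\mathcal B)$ is pure. Since $E$ acts faithfully on it, (1) shows that $E$ is pure. That is, $\phi$ acts on $E$ as the algebra automorphism $\theta$ given by $q^i$ on $E^{2i}$.

*Step 2: the setting of Lemma 2.* Let $\mathcal T$ be the derived category of $E$-complexes, that is, their homotopy category with quasi-isomorphisms inverted. It has countable direct sums, so its idempotents split [BN, Proposition 3.2].

Put $U=E\otimes\mathcal B$, with $E$ acting by left multiplication on the first factor. The functor $E\otimes-$ is left adjoint to the functor forgetting the action. Both preserve quasi-isomorphisms, so they remain adjoint on derived categories. Therefore
$$
\Gamma K=\operatorname{Hom}^\bullet_{\mathcal T}(U,K)=\operatorname{Hom}^\bullet(\mathcal B,K),\qquad \Lambda=\Gamma U=E^{\mathrm{op}}\otimes E .
$$
Here $a\otimes b\in\Lambda$ is right multiplication by $a$ on $E$, tensored with the endomorphism $b$ of $\mathcal B$. Right $\Lambda$-modules are $E$-bimodules, and the bimodule structure on $\Gamma K$ is $a\cdot m\cdot b=a_K\,m\,b$.

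Define $\sigma K$ to be the complex $\gamma^*K$, with $a\in E$ acting by $\gamma^*\bigl(\theta^{-1}(a)_K\bigr)$. This is an autoequivalence of $\mathcal T$. The twist by $\theta^{-1}$ makes
$$
\alpha_U=\theta\otimes\alpha_{\mathcal B}:\sigma U\to U
$$
an isomorphism in $\mathcal T$. Conjugation by $\theta$ turns right multiplication by $a$ into right multiplication by $\theta(a)$. Together with Step 1, this gives $\phi(a\otimes b)=\theta(a)\otimes\theta(b)$. So $\Lambda$ is pure.

*Step 3: realize the bimodule $E$.* By Lemma 1, this bimodule has projective dimension at most $2N\le2r$. Lemma 2 gives a pure object $\mathcal K\in\langle U\rangle$ and an isomorphism of graded bimodules
$$
E\cong\operatorname{Hom}^\bullet(\mathcal B,\mathcal K).
$$
Let $\iota$ be the image of $1$. The image of $a=a\cdot1=1\cdot a$ is then $a_{\mathcal K}\,\iota=\iota\,a$.

It remains to show that $\iota$ is invertible. Since $a\mapsto\iota a$ is bijective, the cone $\mathcal C$ of $\iota$ satisfies $\operatorname{Hom}^\bullet(\mathcal B,\mathcal C)=0$. The complex underlying $U$ is a finite sum of shifts of $\mathcal B$. So the complex underlying $\mathcal K$ lies in $\langle\mathcal B\rangle$, and hence so does $\mathcal C$. Thus $\operatorname{Hom}(\mathcal C,\mathcal C)=0$, and $\mathcal C=0$. ∎

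## 6. The equivalence $\Phi$

We return to the classical topology. For $\mathcal F\in\mathcal D$, set
$$
\Phi\mathcal F=\operatorname{RHom}(\mathcal K,\mathcal F),
$$
computed with a bounded below injective resolution of $\mathcal F$. The strict action on $\mathcal K$ makes this a right dg-module over $E$. By Proposition 3, composition with $\iota$ is an isomorphism of graded $E$-modules
$$
H^\bullet(\Phi\mathcal F)\cong\operatorname{Hom}^\bullet(\mathcal B,\mathcal F).\tag{2}
$$
So $\Phi$ is a triangulated functor $\mathcal D\to\operatorname{dg}E$.

Let $P\in\operatorname{gmod}E$ be projective, and regard it as a dg-module with zero differential. For every $M\in\operatorname{dg}E$, taking cohomology gives
$$
\operatorname{Hom}_{\operatorname{dg}E}(P,M)\cong\operatorname{Hom}_{\operatorname{gmod}E}(P,H^\bullet M),\tag{3}
$$
since this holds for shifts of $E$. In particular, a dg-module with projective cohomology is isomorphic to its cohomology. By (2), $\Phi\mathcal B_x\cong e_xE$.

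*Full faithfulness.* By (2) and (3), the map
$$
\operatorname{Hom}(\mathcal B_x,\mathcal F)\to\operatorname{Hom}(\Phi\mathcal B_x,\Phi\mathcal F)
$$
is bijective for all $\mathcal F$: both sides are identified with $\operatorname{Hom}^0(\mathcal B,\mathcal F)e_x$. By (G) and the five lemma, $\Phi$ is fully faithful.

*Essential surjectivity.* Idempotents split in $\mathcal D$, so the essential image of $\Phi$ is a triangulated subcategory closed under summands. It contains $E$, and hence every projective object of $\operatorname{gmod}E$.

Let $M\in\operatorname{dg}E$. We use induction on $\operatorname{pd}H^\bullet M$, which is finite by Lemma 1. The case $\operatorname{pd}H^\bullet M=0$ has just been treated. Otherwise, (3) gives a morphism $P\to M$, with $P$ projective, that is surjective on cohomology. The cohomology of its cone is a shift of $\ker(P\to H^\bullet M)$, which has smaller projective dimension. So the cone lies in the image, and therefore $M$ does too.

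Thus $\Phi$ is an equivalence. The induction also shows that every object of $\operatorname{dg}E$ is isomorphic to an iterated cone of finite-dimensional projectives. It is therefore represented by a finite-dimensional dg-module, so $\operatorname{dg}E$ is the category denoted $\mathsf{dgDerf}\text{-}E$ in [RSW].

## 7. Standard and projective objects

Consider the graded module
$$
A_x=e_xE\Big/\sum_{y<x}e_xEe_yE .
$$

**Its image in $\mathcal O$.** Under $\Psi$, the module $vA_x$ corresponds to the quotient of $Q_x$ by the images of all maps $Q_y\to Q_x$ with $y<x$. By (S1) and (S2), the kernel of $Q_x\to P_x\to M_x$ is a quotient of a sum of such objects $Q_y$. Also $\operatorname{Hom}(Q_y,M_x)=0$ for $y<x$. Hence $vA_x\cong\Psi M_x$. Since $\operatorname{Hom}(Q_x,M_x)$ is one-dimensional, we obtain
$$
A_xe_y=0\quad(y<x),\qquad A_xe_x=\mathbb F\ \text{ in degree }0.\tag{4}
$$

**Its image in $\mathcal D$.** Choose $\mathcal F\in\mathcal D$ with $\Phi\mathcal F\cong\bar vA_x$. By (2), $\operatorname{Hom}^\bullet(\mathcal B_y,\mathcal F)\cong A_xe_y$ for all $y$.

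By (S1) and induction, the minimal projective resolution of $M_x$ is finite and involves only objects $P_y$ with $y\le x$. So the terms of the minimal graded resolution of $A_x$ are summands of sums of shifts of the $e_yE$ with $y\le x$. It follows that $\mathcal F$ lies in the thick subcategory generated by the corresponding $\mathcal B_y$. Hence $\mathcal F$ is supported on $\overline{X_x}$.

Let $i$ be the inclusion of $Y=\overline{X_x}\smallsetminus X_x$ in $X$, and consider the triangle
$$
i_*i^!\mathcal F\to\mathcal F\to i_{x*}i_x^*\mathcal F\xrightarrow{\ [1]\ }.
$$
For $y<x$ the object $\mathcal B_y$ is supported on $Y$, so (4) gives
$$
\operatorname{Hom}^\bullet(\mathcal B_y,i_*i^!\mathcal F)=\operatorname{Hom}^\bullet(\mathcal B_y,\mathcal F)=0 .
$$
By (G), $i_*i^!\mathcal F=0$. Thus $\mathcal F\cong i_{x*}i_x^*\mathcal F$. Adjunction and (4) now give
$$
H^\bullet(X_x,i_x^*\mathcal F)=\operatorname{Hom}^\bullet(\mathcal B_x,\mathcal F)=\mathbb F\ \text{ in degree }0 .
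$$
The cell $X_x$ is contractible and $i_x^*\mathcal F$ has constant cohomology sheaves. So $i_x^*\mathcal F\cong\mathbb F$, and $\mathcal F\cong\nabla_x[-|x|]$.

Let $\widetilde M_x$ be $A_x$ with its grading shifted so that the generator has degree $-|x|$. Then $v\widetilde M_x\cong\Psi M_x$ and $\bar v\widetilde M_x\cong\Phi\nabla_x$.

**Projectives.** Let $\widetilde P_x$ be the graded projective cover of $\widetilde M_x$. Then $v\widetilde P_x\cong\Psi P_x$, and $\widetilde P_x$ is an indecomposable summand of the corresponding shift of $e_xE$. By (3), $\bar v\widetilde P_x$ corresponds under $\Phi$ to an indecomposable summand of $\mathcal B_x[|x|]$ with a nonzero map to $\nabla_x$. This summand is nonzero on $X_x$, so it is $\mathcal E_x$.

This completes the proof of the Theorem. ∎

## 8. Complement: translation functors

The refined statement [RSW, Theorem 7.1.1] also matches translation out of a wall with pullback from a partial flag variety. We prove this compatibility for the complex flag variety.

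Fix a simple reflection $s$. Let $\pi:X\to X^s$ be the corresponding $\mathbb P^1$-fibration, and put $E^s=\operatorname{End}^\bullet(\pi_*\mathcal B)$. Let $\operatorname{res}$ denote restriction along $\pi_*:E\to E^s$. Let $\mathcal O^s$ be Soergel's category on the wall, with its biadjoint translation functors $T^s:\mathcal O\to\mathcal O^s$ and $T_s:\mathcal O^s\to\mathcal O$.

We quote the following from [So, §§2.4–2.6 and Theorem 4.2.1], where $C^s$ is the ring of $s$-invariants in $C$.

* The category $\mathcal O^s$ satisfies (S1) with index set $\{x:x<xs\}$, and $T^sQ$ is a projective generator.
* There is a functor $\mathbb V^s$ from $\mathcal O^s$ to $C^s$-modules with $\mathbb V^sT^s\cong\mathbb V|_{C^s}$ and $\mathbb VT_s\cong C\otimes_{C^s}\mathbb V^s$.
* Hypercohomology gives $E^s\cong\operatorname{End}_{C^s}(H^\bullet(Z))$.

**Proposition 4.** *There are equivalences $\Psi^s:\mathcal O^s\to\operatorname{mod}E^s$ and $\Phi^s:D^b_{(B)}(X^s,\mathbb F)\to\operatorname{dg}E^s$ with*
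$$
\Psi\circ T_s\cong\operatorname{res}\circ\Psi^s,\qquad \Phi\circ\pi^![-1]\cong\operatorname{res}\circ\Phi^s .
$$

*Proof.* Consider the map $\mathbb V^s:\operatorname{End}(T^sQ)\to E^s$. If $\mathbb V^sf=0$, then $\mathbb VT_sf=0$. So $T_sf=0$ by (S3), and $f=0$ by adjunction. The source and target have the same dimension, since adjunction identifies them with the two sides of
$$
\operatorname{Hom}(T_sT^sQ,Q)\cong\operatorname{Hom}_C\bigl(C\otimes_{C^s}H^\bullet(Z),H^\bullet(Z)\bigr).
$$
So the map is an isomorphism. Take $\Psi^s=\operatorname{Hom}(T^sQ,-)$. The first compatibility is then adjunction.

The proofs in Sections 3, 5 and 6 apply unchanged to $Z\to X^s$, using the objects $\pi_*\mathcal B_x$ with $x<xs$ in (G). They give a pure étale $E^s$-complex $\mathcal K^s$ and an isomorphism $\iota^s:\pi_*\mathcal B\to\mathcal K^s$. In the classical topology, they show that $\Phi^s=\operatorname{RHom}(\mathcal K^s,-)[-1]$ is an equivalence.

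On the étale site, let $J=\pi^!\mathcal K^s=\pi^*\mathcal K^s(1)[2]$, with $E$ acting through $E^s$. This is a $\sigma$-object of $\mathcal T$. Since $\pi$ is defined over $\mathbb Q$, the adjunction isomorphism
$$
\Gamma J\cong\operatorname{Hom}^\bullet(\pi_*\mathcal B,\mathcal K^s)
$$
commutes with $\phi$. So $J$ is pure, and $\Gamma J\cong E^s$ as an $E$-bimodule. By the last assertion of Lemma 2, the bimodule map $E\to E^s$ is induced by a morphism $u:\mathcal K\to J$ in $\mathcal T$. By construction, $u\iota$ is adjoint to $\iota^s$.

Now pass to the classical topology. For $\mathcal G\in D^b_{(B)}(X^s,\mathbb F)$ we obtain natural morphisms in $\operatorname{dg}E$:
$$
\operatorname{res}\operatorname{RHom}(\mathcal K^s,\mathcal G)\to\operatorname{RHom}(\pi^!\mathcal K^s,\pi^!\mathcal G)\xrightarrow{\ u^*\ }\operatorname{RHom}(\mathcal K,\pi^!\mathcal G).
$$
On cohomology, the composite is the adjunction isomorphism $\operatorname{Hom}^\bullet(\pi_*\mathcal B,\mathcal G)\cong\operatorname{Hom}^\bullet(\mathcal B,\pi^!\mathcal G)$. So it is an isomorphism, and shifting by $[-1]$ gives the second compatibility. ∎
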